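\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Cubic fourth-order NLS: a short proof]
{A short proof of Pausader's theorem on the cubic fourth-order Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation
$$i\partial_tu+\Delta^2u+|u|^2u=0$$
on $\R^n$ is a model for Kerr media with fourth-order dispersion. By a theorem of Pausader, it is globally well-posed in $H^2$ for $n\le 8$, scatters for $5\le n\le 8$, and is ill-posed for $n\ge 9$. We give a short proof of the whole theorem, with no interaction Morawetz estimate and no profile decomposition. In the critical dimension $n=8$, the main step is to insert the classical Morawetz estimate in the double Duhamel formula. This shows that a minimal counterexample has finite mass. For $n\ge 9$ we obtain norm inflation along smooth solutions that exist for all positive times.
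\end{abstract}

\maketitle

\section{Introduction}\label{S-Intro}

Fourth-order dispersion entered the theory of self-focusing beams through the work of Karpman \cite{Kar} and Karpman and Shagalov \cite{KarSha}. On the mathematical side, Ben-Artzi, Koch and Saut \cite{BKS} determined the decay of the linear flow, and Fibich, Ilan and Papanicolaou \cite{FIP} studied subcritical nonlinearities. The defocusing energy-critical problem was solved by Pausader \cite{Pau1} for radial data. For general data it was solved by Pausader \cite{Pau2} in dimension eight and by Miao, Xu and Zhao \cite{MXZ} in higher dimensions. See also Pausader and Shao \cite{PauSha} for the mass-critical problem, and Inui, Komada and Nishimura \cite{IKN} for recent progress on the focusing one.

\medskip Our subject is the defocusing cubic equation
\begin{equation}\label{Eq}
i\partial_tu+\Delta^2u+|u|^2u=0,
\end{equation}
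where $u:I\times\R^n\to\mathbb{C}$. It is energy-critical when $n=8$. We give a new proof of the main theorem of \cite{Pau2}. Below, $\mathcal S$ is the Schwartz class and analytic means real-analytic.

\begin{theorem}\label{Main}
{\rm(a)} Let $1\le n\le 8$. Every $u_0\in H^2$ is the initial value of a global solution $u\in C(\R,H^2)$ of \eqref{Eq}, and $u_0\mapsto u(t)$ is an analytic map of $H^2$ for each $t$.

{\rm(b)} Let $5\le n\le 8$. For each such solution there are $u^\pm\in H^2$ with
$$\|u(t)-e^{it\Delta^2}u^\pm\|_{H^2}\to0\quad\text{as }t\to\pm\infty.$$
The wave operators $u^\pm\mapsto u_0$ and the scattering operator $u^-\mapsto u^+$ are analytic bijections of $H^2$ with analytic inverses.

{\rm(c)} Let $n\ge 9$ and $\varepsilon>0$. There are a solution $u\in C([0,\infty),H^2)$ of \eqref{Eq} with $u(0)\in\mathcal S$ and a time $t_\varepsilon\in(0,\varepsilon)$ such that $\|u(0)\|_{H^2}<\varepsilon$ and $\|u(t_\varepsilon)\|_{H^2}>\varepsilon^{-1}$.
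\end{theorem}

The hard case is $n=8$, and the only earlier proof of it known to us is that of \cite{Pau2}. There, a profile decomposition produces a minimal counterexample in $\dot H^2$, which may have infinite mass. It is excluded by deriving an interaction Morawetz estimate, localizing that estimate to high frequencies, and controlling the resulting errors by a long bootstrap. In dimensions $n\ge9$, the localization is avoided in \cite{MXZ} by following Killip and Visan \cite{KilVis}: pairing the forward and backward Duhamel formulas shows that the mass is finite. When $n=8$ this argument misses $L^2$ by a logarithm. The corresponding failure for second-order equations has been overcome with localized interaction Morawetz estimates; see Dodson \cite{Dod}, Dodson, Miao, Murphy and Zheng \cite{DMMZ}, and Su and Zhao \cite{SuZha}.

We use the double Duhamel formula twice instead. The first use gives a bound in $\dot H^{1/2}$, which is all that the classical one-particle Morawetz estimate requires. That estimate says that the solution does not stay long near any point. Since the kernel of $e^{it\Delta^2}$ decays in space as well as in time, a second use of the formula then gains a power of the frequency, and the mass is finite. Conservation of mass now fixes the scale of the solution, and the same Morawetz estimate gives a contradiction. No other monotonicity formula is needed, and there are no localization errors to estimate.

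\medskip Sections \ref{S-Not} and \ref{S-Prel} contain the notation and the local theory, in which one lemma gives existence, stability and analyticity. In Section \ref{S-Red} we construct minimal solutions in the sense of Kenig and Merle \cite{KenMer}, for all $5\le n\le 8$ at once. We remove a single weak limit, in the spirit of Bourgain's induction on energy \cite{Bou}. The same step gives the reduced Duhamel formula of Tao, Visan and Zhang \cite{TVZ}. Section \ref{S-Mor} proves the Morawetz estimate, which is due to Lin and Strauss \cite{LinStr} for second-order equations, and to Levandosky and Strauss \cite{LevStr} and Pausader \cite{Pau1} for fourth-order ones. Section \ref{S-Sol} excludes soliton-like solutions, which settles $5\le n\le7$. Section \ref{S-Cas} contains the new argument for $n=8$. Parts (a) and (b) are deduced in Section \ref{S-Scat}.

Part (c) is proved last, in Section \ref{S-Ill}, because we derive it from scattering in dimension five. It is stated in \cite{Pau2} for a solution on $[0,\varepsilon]$. The small dispersion method of Christ, Colliander and Tao \cite{CCT}, which is used there, controls the solution only up to about the time $t_\varepsilon$. Our construction covers the whole interval.

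\section{Notations}\label{S-Not}

The notation $A\lesssim B$ stands for $A\le CB$, and subscripts record what else $C$ may depend on besides $n$. We write $F(u)=|u|^2u$, $\langle f,g\rangle=\int f\bar g\,dx$, $\|f\|_p=\|f\|_{L^p}$, and $\|f\|_{H^2}^2=\|f\|_2^2+\|\Delta f\|_2^2$. Mass and energy are
$$M(u)=\|u\|_2^2,\qquad E(u)=\tfrac12\|\Delta u\|_2^2+\tfrac14\|u\|_4^4.$$
Equation \eqref{Eq} is invariant under translations and under the scaling
\begin{equation}\label{Scaling}
u\mapsto\lambda^2u(\lambda^4t,\lambda x),
\end{equation}
which preserves $E$ when $n=8$.

Fix a radial $\psi\in C_c^\infty(B(0,2),[0,1])$ equal to $1$ on $B(0,1)$. For $N\in2^{\mathbb Z}$, let $P_{\le N}$ be the Fourier multiplier with symbol $\psi(\xi/N)$, and set $P_{>N}=1-P_{\le N}$ and $P_N=P_{\le N}-P_{\le N/2}$. These operators are uniformly bounded on every $L^p$, and Bernstein's inequality reads $\|P_{\le N}f\|_q\lesssim N^{n/p-n/q}\|f\|_p$ for $p\le q$.

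Unless stated otherwise, $5\le n\le8$. Let $\rho=6n/(3n-4)$. For an interval $I$ we set
\begin{gather*}
H=H^2,\qquad S(I)=L^6(I,W^{2,\rho}),\qquad Z(I)=L^6(I,L^{3n/4}),\\
\|h\|_{Y(I)}=\|\nabla h\|_{L^2(I,L^{2n/(n+2)})}+\|h\|_{L^2(I,L^{2n/(n+4)})}.
\end{gather*}
When $n=8$ we also use a \emph{homogeneous setting}, in which $H=\dot H^2$, $S(I)=L^6(I,\dot W^{2,\rho})$, and the second term of the $Y$-norm is dropped. Homogeneous spaces are completions of $C_c^\infty$. In both settings Sobolev's inequality gives
$$H\subset L^4,\qquad S(I)\subset Z(I)\cap L^6(I,L^6).$$
Finally, for $\tau$ in the closure of $I$ in $[-\infty,+\infty]$, we put
$$D_\tau h(t)=\int_\tau^te^{i(t-s)\Delta^2}h(s)\,ds,\qquad \Psi_\tau(u)=u-iD_\tau F(u).$$

\section{Preliminary results}\label{S-Prel}

The material of this section is standard, and it holds in both settings. We use two linear results from the literature.

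The first is the decay of the Fourier transform of a smooth density on a hypersurface with nonzero Gaussian curvature \cite[Chapter VIII, \S3]{Ste}. The Hessian of $|\xi|^4$ is positive definite for $\xi\ne0$. So for $\chi\in C_c^\infty(\R^n\setminus\{0\})$ that result and scaling give
\begin{equation}\label{Kernel}
\Big|\int_{\R^n}e^{i(x\cdot\xi+t|\xi|^4)}\chi(\xi/N)\,d\xi\Big|\lesssim_\chi N^n\big(1+N^4|t|+N|x|\big)^{-n/2}.
\end{equation}

The second is the theorem of Keel and Tao \cite{KeeTao}. Suppose that operators $V(t)$ are uniformly bounded on $L^2$ and that $\|V(t)V(s)^*\|_{L^1\to L^\infty}\lesssim|t-s|^{-\sigma}$ with $\sigma>1$. Then
$$\|V(t)f\|_{L^qL^r}\lesssim\|f\|_2,\qquad\Big\|\int_{s<t}V(t)V(s)^*h(s)\,ds\Big\|_{L^qL^r}\lesssim\|h\|_{L^{a'}L^{b'}}$$
whenever $q,a\ge2$ and $1/q+\sigma/r=1/a+\sigma/b=\sigma/2$.

Apply this at frequency one with $\sigma=n/2$, rescale, and sum with the Littlewood--Paley inequality. The result is the Strichartz estimate of \cite{Pau1}: if $n\ge3$, $q\ge2$, $2/q+n/r=n/2$ and $u=e^{it\Delta^2}\phi+D_\tau h$, then
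\begin{equation}\label{Str0}
\||\nabla|^{2/q}u\|_{L^qL^r}\lesssim\|\phi\|_2+\||\nabla|^{-1}h\|_{L^2L^{2n/(n+2)}}.
\end{equation}
With $q=\infty,6,4,2$ and Sobolev's inequality, this gives
\begin{equation}\label{Str}
\|u\|_{L^\infty H}+\|u\|_S+\|u\|_{L^4L^n}+\|\nabla^3u\|_{L^2L^{2n/(n-2)}}\lesssim\|\phi\|_H+\|h\|_Y.
\end{equation}
Since $\|\nabla f\|_{6n/(3n-10)}\lesssim\|\nabla^2f\|_\rho$, H\"older's inequality gives
\begin{equation}\label{Tame}
\|u_1u_2u_3\|_Y\lesssim\sum_{j=1}^3\|u_j\|_S\prod_{l\ne j}\|u_l\|_Z.
\end{equation}
In particular
\begin{equation}\label{Tri}
\|D_\tau(u_1u_2u_3)\|_{S\cap L^\infty H}\lesssim\|u_1\|_S\|u_2\|_S\|u_3\|_S.
\end{equation}
The following lemma uses only \eqref{Tri}.

\begin{lemma}\label{Inv}
The map $\Psi_\tau$ is an analytic diffeomorphism of $S(I)$ onto an open subset of $S(I)$. For every $B$ there is $\delta>0$, independent of $I$ and $\tau$, with the following property: if $\|v\|_S\le B$ and $\|f-\Psi_\tau(v)\|_S\le\delta$, then $f=\Psi_\tau(u)$ for some $u$ with $\|u-v\|_S\le1$.
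\end{lemma}

\begin{proof}
By \eqref{Tri}, $\Psi_\tau$ is a continuous cubic polynomial on the real Banach space $S(I)$. Let $v_1,v_2$ have norm at most $B$, and put $Q=\int_0^1F'(v_2+\theta(v_1-v_2))\,d\theta$. Cut $I$ at $\tau$, and then into $O(1+B^6)$ intervals on which $v_1$ and $v_2$ have small $S$-norm. By \eqref{Tri}, the linear equation $z-iD_\tau(Qz)=f$ is uniquely solved by a Neumann series on these intervals in turn, starting from $\tau$. Hence $1-iD_\tau Q$ has an inverse of norm at most $C(B)$.

Since $\Psi_\tau(v_1)-\Psi_\tau(v_2)=(1-iD_\tau Q)(v_1-v_2)$, the map $\Psi_\tau$ is injective. Taking $v_1=v_2=v$ gives $\|\Psi_\tau'(v)^{-1}\|\le C(B)$. Also $\|\Psi_\tau''\|\lesssim B+1$ on the unit ball centered at $v$. The inverse function theorem gives the remaining assertions.
\end{proof}

A \emph{solution} on $I$ is a function $u\in C(I,H)$ which lies in $S(J)$ for compact $J\subset I$ and satisfies $\Psi_{t_0}(u)=e^{i(t-t_0)\Delta^2}u(t_0)$ for $t_0\in I$. It has \emph{datum $\phi$ at $\tau\in[-\infty,+\infty]$} if it has finite $S$-norm near $\tau$ and $\Psi_\tau(u)=e^{it\Delta^2}\phi$. In that case $e^{-it\Delta^2}u(t)\to\phi$ in $H$ as $t\to\tau$, by \eqref{Tri}.

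\begin{proposition}\label{Loc}
For $\phi\in H$ and $\tau\in[-\infty,+\infty]$ there is a unique maximal solution $u$, on an interval $(T_-,T_+)$, with datum $\phi$ at $\tau$. Let $t_0\in J\subset(T_-,T_+)$.

{\rm(i)} If $u\in S(J)$, then solutions whose value at $t_0$ is close to $u(t_0)$ exist on $J$, and depend analytically on that value in $S(J)\cap L^\infty(J,H)$.

{\rm(ii)} The norm $\|u\|_{S(J)}$ is bounded in terms of $\|u\|_{Z(J)}$ and $\|u(t_0)\|_H$. If $u\in Z(t_0,T_+)$, then $T_+=+\infty$, and likewise for $T_-$.

{\rm(iii)} If $\|u(t_0)\|_H\le B$ and $\|e^{i(t-t_0)\Delta^2}u(t_0)\|_{Z(J)}\le\delta$, with $\delta$ small in terms of $B$, then $\|u\|_{Z(J)}\le2\delta$.

{\rm(iv)} The energy is conserved. If $u(t_0)\in L^2$, so is the mass.
\end{proposition}

\begin{proof}
The $S$-norm of $e^{it\Delta^2}\phi$ is small near $\tau$, so Lemma \ref{Inv} with $v=0$ gives local existence. The same lemma gives uniqueness and (i). On compact intervals containing $t_0$, \eqref{Str} and \eqref{Tame} give
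\begin{align*}
\|u\|_{S\cap L^\infty H}&\le C\|u(t_0)\|_H+C\|u\|_Z^2\|u\|_S,\\
\|u\|_Z&\le\|e^{i(t-t_0)\Delta^2}u(t_0)\|_Z+C\|u\|_Z^2\|u\|_S.
\end{align*}
A continuity argument proves (iii). Iterating the first inequality over intervals of small $Z$-norm proves the bound in (ii). If $u\in Z(t_0,T_+)$, then $e^{-it\Delta^2}u(t)$ converges in $H$ as $t\to T_+$, by that bound and \eqref{Tri}. So $T_+$ cannot be finite.

For (iv), let $v=P_{\le N}u$. Then
$$\frac{d}{dt}E(v)=\re\big\langle F(v)-P_{\le N}F(u),\,i\Delta^2v+iP_{\le N}F(u)\big\rangle.$$
On a compact interval, $F(v)-P_{\le N}F(u)\to0$ in $Y\cap L^2L^2$ as $N\to\infty$, while $\nabla^3v$ is bounded in $L^2L^{2n/(n-2)}$ and $F(u)\in L^2L^2$. So $E(u)$ is constant. If $u(t_0)\in H^2$, then (ii) shows that the maximal $H^2$-solution has the same lifespan as $u$. Thus $u\in C(H^2)\cap C^1(H^{-2})$, and $\frac{d}{dt}M(u)=2\re\langle i\Delta^2u+iF(u),u\rangle=0$.
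\end{proof}

\section{Reduction to minimal solutions}\label{S-Red}

In Sections \ref{S-Red}--\ref{S-Cas} we take $H=H^2$ if $5\le n\le7$, and we use the homogeneous setting if $n=8$. Let $G$ be the group generated by the space translations and, if $n=8$, by the dilations $f\mapsto\lambda^2f(\lambda\,\cdot)$. The quantity
$$\cE(f)=\tfrac12\|f\|_H^2+\tfrac14\|f\|_4^4$$
is invariant under $G$ and under the flow. Let $\Lambda(e)$ be the supremum of the $Z$-norms of all maximal solutions with $\cE(u)\le e$, and let
$$\cE_c=\sup\{e:\Lambda(e)<\infty\}.$$
Proposition \ref{Loc}(iii) shows that $\cE_c>0$. Our goal is the following theorem.

\begin{theorem}\label{Bound}
For $5\le n\le 8$ we have $\cE_c=+\infty$.
\end{theorem}

Until the end of Section \ref{S-Cas} we suppose that $\cE_c<+\infty$, and we let constants depend on $\cE_c$. Let $\cK$ be the set of $\phi\in H$ with $\cE(\phi)=\cE_c$ such that the maximal solution with $u(0)=\phi$ has infinite $Z$-norm on both $(T_-,0)$ and $(0,T_+)$. This set is invariant under $G$ and under the flow. It is closed by Proposition \ref{Loc}(i),(ii), and $0\notin\cK$.

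A maximal solution with values in $\cK$ is called \emph{minimal}. It is \emph{soliton-like} if, in addition, every sequence $u(t_k)$ has a subsequence that converges in $H$ after space translations.

\begin{proposition}\label{Min}
{\rm(i)} The set $\cK$ is not empty. For every sequence $\phi_k\in\cK$ there are $g_k\in G$ such that a subsequence of $g_k\phi_k$ converges in $\cK$.

{\rm(ii)} Every minimal solution is global, and $e^{-it\Delta^2}u(t)\rightharpoonup0$ in $H$ as $t\to\pm\infty$.
\end{proposition}

Together with Propositions \ref{NoSol} and \ref{Cas} below, this proves the theorem.

\begin{proof}[Proof of Theorem \ref{Bound}]
A soliton-like solution exists, by Proposition \ref{Min} if $n\le7$ and by Proposition \ref{Cas} if $n=8$. This contradicts Proposition \ref{NoSol}.
\end{proof}

Let $u_k$ be maximal solutions and let $t_k$ be times in their lifespans. We call $(u_k,t_k)$ a \emph{critical sequence} if $\limsup\cE(u_k)\le\cE_c$, and if the $Z$-norms of $u_k$ before $t_k$ and after $t_k$ both tend to $+\infty$. These norms may be infinite. Critical sequences exist because $\Lambda(\cE_c+1/k)=+\infty$. Both parts of Proposition \ref{Min} come from the next lemma.

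\begin{lemma}\label{One}
Let $(u_k,t_k)$ be a critical sequence with $t_k\to\tau\in[-\infty,+\infty]$. If $e^{-it_k\Delta^2}u_k(t_k)\rightharpoonup\phi\ne0$ in $H$, then the convergence is strong and $\tau$ is finite.
\end{lemma}

\begin{proof}
If $\hat\zeta\in C_c^\infty(\R^n\setminus\{0\})$, then \eqref{Kernel} and interpolation with $L^2$ give
\begin{equation}\label{L4}
\|e^{it\Delta^2}\zeta\|_4\lesssim_\zeta(1+|t|)^{-n/4}.
\end{equation}
Let $U$ be the maximal solution with datum $\phi$ at $\tau$, and put $w_k=u_k(t_k)-U(t_k)$. Then $e^{-it_k\Delta^2}w_k\rightharpoonup0$. Suppose that $\|w_k\|_H\ge c>0$ along a subsequence. After a further extraction,
\begin{equation}\label{Dec}
\cE(u_k)=\cE(U)+\cE(w_k)+o(1).
\end{equation}
For the quadratic part of $\cE$ this follows from the weak convergence. For the quartic part there are two cases. If $\tau$ is infinite, then $\|U(t_k)\|_4\to0$ by \eqref{L4} and density. If $\tau$ is finite, then $U(t_k)\to U(\tau)$ in $L^4$, while $w_k$ is bounded in $L^4$ and, by Rellich's theorem, may be assumed to tend to $0$ a.e. The Brezis--Lieb lemma \cite{BreLie} then gives $\|U(\tau)+w_k\|_4^4=\|U(\tau)\|_4^4+\|w_k\|_4^4+o(1)$.

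By \eqref{Dec}, $\cE(U)<\cE_c$ and $\limsup\cE(w_k)<\cE_c$. Let $W_k$ be the solution with $W_k(t_k)=w_k$. For large $k$, the solutions $U$ and $W_k$ are therefore global, and they are bounded in $S(\R)\cap L^\infty H\cap L^4L^n$.

We first show that $W_k$ tends to zero locally. The derivatives $\partial_tW_k$ are bounded in $L^\infty H^{-2}$. By the Arzel\`a--Ascoli theorem we may assume that $W_k(t)\rightharpoonup W(t)$ in $H$ for every $t$, with $W\in S(\R)$. Then $W_k(t)\to W(t)$ in $H^1_{loc}$, and $F(W_k(t))\rightharpoonup F(W(t))$ in $L^{4/3}$. For $\zeta$ as above,
$$\langle e^{-it\Delta^2}W_k(t),\zeta\rangle=\langle e^{-it_k\Delta^2}w_k,\zeta\rangle+i\int_{t_k}^t\langle F(W_k(s)),e^{is\Delta^2}\zeta\rangle\,ds.$$
The bound \eqref{L4} is integrable because $n\ge5$, so dominated convergence gives $\Psi_\tau(W)=0$. By Lemma \ref{Inv}, $W=0$.

Next we show that
$$e_k=F(U+W_k)-F(U)-F(W_k)\to0\quad\text{in }Y(\R).$$
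By \eqref{Tame}, $e_k$ is a locally Lipschitz function of $U\in S(\R)$, uniformly in $k$. So for this purpose we may replace $U$ by a smooth function supported in $J\times\Omega$, where $J$ is a bounded interval and $\Omega$ is a ball. Then $e_k$ is supported in $J\times\Omega$, and $|e_k|+|\nabla e_k|\lesssim_U(1+|W_k|)(|W_k|+|\nabla W_k|)$. Hence
$$\|e_k\|_Y\lesssim_U\big(1+\|W_k\|_{L^4L^n}\big)\|W_k\|_{L^4(J,H^1(\Omega))}\to0.$$

Now $\Psi_{t_k}(U+W_k)=e^{i(t-t_k)\Delta^2}u_k(t_k)-iD_{t_k}e_k$. By Lemma \ref{Inv}, the solutions $u_k$ are global and bounded in $S(\R)$ for large $k$. This is impossible for a critical sequence. So $w_k\to0$, which is the strong convergence.

If $\tau=+\infty$, it follows that
$$\|e^{i(t-t_k)\Delta^2}u_k(t_k)\|_{Z(t_k,\infty)}\le\|e^{it\Delta^2}\phi\|_{Z(t_k,\infty)}+o(1)\to0.$$
By Proposition \ref{Loc}(iii), this too is impossible. The case $\tau=-\infty$ is symmetric.
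\end{proof}

\begin{proof}[Proof of Proposition \ref{Min}]
(i) We use the refined Sobolev inequality of G\'erard, Meyer and Oru \cite{GMO}, in the form
\begin{equation}\label{GMOineq}
\|f\|_{n/2}\lesssim\|f\|_{\dot H^{n/2-2}}^{4/n}\Big(\sup_NN^{-2}\|P_Nf\|_\infty\Big)^{1-4/n}.
\end{equation}
Let $(u_k,t_k)$ be any critical sequence, and put $v_k(t)=e^{i(t-t_k)\Delta^2}u_k(t_k)$. Proposition \ref{Loc}(iii) and H\"older's inequality give, for large $k$,
$$1\lesssim\|v_k\|_{Z(\R)}\le\|v_k\|_{L^\infty L^{n/2}}^{1/3}\|v_k\|_{L^4L^n}^{2/3}.$$
By \eqref{Str} and \eqref{GMOineq} there are $s_k,x_k,N_k$ with $|P_{N_k}v_k(s_k,x_k)|\gtrsim N_k^2$. Translating $u_k$ in time and space, we may assume that $s_k=0$ and $x_k=0$. If $n=8$, we rescale so that $N_k=1$. If $n\le7$, Bernstein's inequality gives $N_k^2\lesssim\min(N_k^{n/2},N_k^{n/2-2})$, so $N_k$ takes finitely many values.

In both cases a subsequence of $v_k(0)$ has a nonzero weak limit. By Lemma \ref{One}, a subsequence of $u_k(t_k)$ converges in $H$. By Proposition \ref{Loc}(i),(ii), the solution starting from the limit has infinite $Z$-norm in both time directions. Its value of $\cE$ is at most $\cE_c$, and hence equal to $\cE_c$. So the limit belongs to $\cK$. This proves (i), because any sequence in $\cK$ gives a critical sequence with $t_k=0$.

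(ii) Let $u$ be minimal. Suppose that $e^{-it_k\Delta^2}u(t_k)$ has a nonzero weak limit for some $t_k\to T_+$. By Lemma \ref{One}, $T_+$ is finite and $u(t_k)$ converges in $H$. Then Proposition \ref{Loc}(i) extends $u$ beyond $T_+$, which is absurd. So $e^{-it\Delta^2}u(t)\rightharpoonup0$ as $t\to T_+$, and similarly as $t\to T_-$. Duhamel's formula becomes
\begin{equation}\label{Red}
u(t)=\lim_{T\to T_\pm}i\int_T^te^{i(t-s)\Delta^2}F(u(s))\,ds\qquad\text{weakly in }H.
\end{equation}
Suppose that $T_+<+\infty$. Since $F(u)$ is bounded in $L^{4/3}$, \eqref{Red} and Bernstein's inequality give
$$\|u(t)\|_2\le\|P_{\le N}u(t)\|_2+\|P_{>N}u(t)\|_2\lesssim N^{n/4}(T_+-t)+N^{-2}.$$
So the mass is finite, and therefore conserved. Letting $t\to T_+$ and then $N\to\infty$ gives $u=0$, a contradiction. The same argument applies to $T_-$.
\end{proof}

\section{A Morawetz estimate}\label{S-Mor}

We need the estimate of \cite{LinStr,LevStr,Pau1} for solutions whose mass is not known to be finite, so we include a proof. The commutator computation is arranged as in Boulenger and Lenzmann \cite{BouLen}.

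\begin{proposition}\label{Mor}
If $u$ is a global solution that is bounded in $\dot H^{1/2}$, then
\begin{equation}\label{MorEst}
\sup_{y\in\R^n}\int_\R\int_{\R^n}\frac{|u(t,x)|^4}{|x-y|}\,dx\,dt\lesssim\|u\|_{L^\infty\dot H^{1/2}}^2.
\end{equation}
\end{proposition}

\begin{proof}
We may take $y=0$. Let $a=r=|x|$ and $A=\nabla a\cdot\nabla+\frac12\Delta a$. The operator $A$ is skew-symmetric, and it maps $\dot H^1$ to $L^2$ by Hardy's inequality. By duality and interpolation, $|\langle Af,f\rangle|\lesssim\|f\|_{\dot H^{1/2}}^2$. We claim that
\begin{equation}\label{Pos}
\re\langle Af,\Delta^2f\rangle\ge0\qquad\text{for }f\in H^4.
\end{equation}

By density we may take $f\in\mathcal S$. Subscripts denote derivatives, those of $a$ being taken as distributions, and repeated indices are summed. We have $[\Delta,A]=\Gamma_a$, where $\Gamma_af=2\partial_j(a_{jk}f_k)+\frac12(\Delta^2a)f$. Hence
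$$[\Delta^2,A]=\Delta\Gamma_a+\Gamma_a\Delta=2\partial_l\Gamma_a\partial_l+[\partial_l,[\partial_l,\Gamma_a]]=2\partial_l\Gamma_a\partial_l+\Gamma_{\Delta a},$$
and so
$$2\re\langle Af,\Delta^2f\rangle=\int\Big(4a_{jk}f_{jl}\bar f_{kl}-\Delta^2a\,|\nabla f|^2-2(\Delta a)_{jk}f_j\bar f_k+\tfrac12\Delta^3a\,|f|^2\Big)dx.$$
Here $\Delta a=(n-1)/r$ and $\Delta^2a=-(n-1)(n-3)/r^3$. Also $\Delta^3a\ge0$, because $r^{-3}$ is superharmonic for $n\ge5$. If $\Pi$ is the orthogonal projection onto $x^\perp$, we obtain
\begin{equation}\label{Pos2}
2\re\langle Af,\Delta^2f\rangle\ge\int\Big(\frac4r|\Pi\nabla^2f|^2+\frac{n-1}{r^3}\big((n-1)|\nabla f|^2-6|f_r|^2\big)\Big)dx.
\end{equation}
This is nonnegative if $n\ge7$. For $n=5,6$ we use the first term. In polar coordinates $x=r\omega$, the trace of $\Pi\nabla^2f$ is $(n-1)r^{-1}f_r+r^{-2}\Delta_\omega f$, and its modulus is at most $\sqrt{n-1}\,|\Pi\nabla^2f|$. Expanding the square gives
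$$\int\frac{|\Pi\nabla^2f|^2}{r}\,dx\ge(n-1)\int\frac{|f_r|^2}{r^3}\,dx+2\re\int\frac{\bar f_r\,\Delta_\omega f}{r^4}\,dx.$$
Integrating by parts in $\omega$ and then in $r$, we see that the last term equals $(n-5)\int r^{-5}|\nabla_\omega f|^2dx\ge0$. There is no boundary term, since $\nabla_\omega f=O(r)$. The right side of \eqref{Pos2} is therefore at least $(n-1)(n-3)\int r^{-3}|\nabla f|^2dx$. This proves \eqref{Pos}.

Now let $P=P_{\le N}-P_{\le1/N}$ and $v=Pu\in C^1(\R,H^4)$. By \eqref{Pos},
$$-\frac{d}{dt}\im\langle Av,v\rangle=2\re\langle Av,\Delta^2v+PF(u)\rangle\ge2\re\langle Av,PF(u)\rangle.$$
We integrate over a compact interval $J$ and let $N\to\infty$. Since $u\in L^\infty\dot H^1$ and $F(u)\in L^2(J,L^2)$, we get $\int_J\re\langle Au,F(u)\rangle\,dt\lesssim\|u\|_{L^\infty\dot H^{1/2}}^2$. An integration by parts gives $\re\langle Au,F(u)\rangle=\frac{n-1}4\int|u|^4r^{-1}dx$ for almost every $t$, and \eqref{MorEst} follows.
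\end{proof}

\section{The soliton case}\label{S-Sol}

A soliton-like solution travels at bounded speed, so the integral in \eqref{MorEst} diverges logarithmically. This is the classical use of the Morawetz estimate. It was applied to minimal solutions of second-order equations by Kenig and Merle \cite{KenMer2} and Murphy \cite{Mur}.

\begin{proposition}\label{NoSol}
There is no soliton-like solution that is bounded in $\dot H^{1/2}$.
\end{proposition}

The bound in $\dot H^{1/2}$ is automatic for $n\le7$. For $n=8$ it is part of Proposition \ref{Cas}.

\begin{proof}
Let $u$ be such a solution. We claim that there are $R>0$ and points $x_j$, $j\in\mathbb N$, such that
\begin{equation}\label{Conc}
\int_{B(x_j,R)}|u(t,x)|^4dx>\frac12\|u(t)\|_4^4+\frac1R\qquad\text{for }j\le t\le j+1.
\end{equation}
Otherwise, for each $k$ there is $j_k$ for which $R=k$ fails with every center. After translations and an extraction, $u(j_k)$ converges to some $\phi\in\cK$. Over $[0,1]$, the solution starting from $\phi$ describes a compact subset of $L^4\setminus\{0\}$. So it satisfies the inequality in \eqref{Conc} on $[0,1]$ for some ball. By Proposition \ref{Loc}(i), so do all solutions with nearby data. This is a contradiction for large $k$.

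At time $j+1$, each of the balls $B(x_j,R)$ and $B(x_{j+1},R)$ carries more than half of $\|u\|_4^4$. So these balls meet, and $|x_j-x_0|\le2Rj$. Then
$$\int_0^\infty\int_{\R^n}\frac{|u(t,x)|^4}{|x-x_0|}\,dx\,dt\ge\sum_{j\ge0}\frac1{R^2(2j+1)}=+\infty,$$
which contradicts Proposition \ref{Mor}.
\end{proof}

\section{The low-to-high cascade}\label{S-Cas}

In this section $n=8$, and a minimal solution may change its scale. We select one whose frequency scale is bounded below, and show that it cannot move to high frequencies either.

\begin{proposition}\label{Cas}
If $n=8$, there is a soliton-like solution that is bounded in $H^2$.
\end{proposition}

For $\phi\in\dot H^2\setminus\{0\}$, let $\cN(\phi)$ be the unique $\lambda>0$ with $\|e^{\lambda^{-2}\Delta}\phi\|_{\dot H^2}=\frac12\|\phi\|_{\dot H^2}$. The function $\cN$ is continuous and translation invariant, and $\cN(\lambda^2\phi(\lambda\,\cdot))=\lambda\cN(\phi)$. By Proposition \ref{Min}(i), any sequence in $\cK$ on which $\cN$ is bounded above and below has a subsequence that converges after translations. Rescaling to $\cN=1$, we deduce that
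\begin{equation}\label{Low}
\|P_{\le N}\phi\|_{\dot H^2}\to0\quad\text{as }N/\cN(\phi)\to0,\ \text{uniformly in }\phi\in\cK.
\end{equation}
The next lemma takes the place of the reduction to three scenarios in \cite{KilVis,Pau2}.

\begin{lemma}\label{Sel}
There is a minimal solution with $\cN(u(t))\ge1/2$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Take any minimal solution $u$, write $\cN(t)=\cN(u(t))$, and fix $T>0$. All minimal solutions are global. So compactness and Proposition \ref{Loc}(i) give a constant $C_T$ such that
\begin{equation}\label{Const}
\cN(t)\le C_T\,\cN(s)\qquad\text{whenever }|t-s|\le T\cN(s)^{-4}.
\end{equation}
We claim that for some $s=s(T)$ we have $\cN(t)\ge\cN(s)/2$ on this whole interval. If not, the continuity of $\cN$ gives times $s_0=0,s_1,s_2,\dots$ with
$$\cN(s_{j+1})=\cN(s_j)/2,\qquad|s_{j+1}-s_j|\le T\cN(s_j)^{-4}.$$
Summing a geometric series gives $|s_j|\le T\cN(s_j)^{-4}$. Then \eqref{Const} yields $\cN(0)\le C_T2^{-j}\cN(0)$ for every $j$, which is absurd.

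Rescale $u(s(T))$ so that $\cN=1$. After translations, these functions converge in $\cK$ along a sequence $T\to\infty$. By Proposition \ref{Loc}(i), the solution starting from the limit has the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Cas}]
Let $u$ be given by Lemma \ref{Sel}, and write $F(t)=F(u(t))$. Constants may depend on $u$. By \eqref{Red}, $P_Nu(t_0)$ is the weak limit in $L^2$ of an integral over the future, and also of an integral over the past. We pair the two integrals and take the limits one after the other. This gives the double Duhamel inequality of \cite{CKSTT,Tao,KilVis}:
\begin{equation}\label{DD}
\|P_Nu(t_0)\|_2^2\le\int_{-\infty}^{t_0}\int_{t_0}^\infty\big|\big\langle e^{i(s-t)\Delta^2}P_NF(t),P_NF(s)\big\rangle\big|\,dt\,ds.
\end{equation}

\medskip\noindent\emph{Step 1: $u$ is bounded in $\dot H^{1/2}$.} Apply \eqref{Kernel} with $\chi=1$ on $\{1/2\le|\xi|\le2\}$. The integrand in \eqref{DD} is then at most $CN^8(1+N^4(t-s))^{-4}\|P_NF\|_{L^\infty L^1}^2$, so
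\begin{equation}\label{L1L2}
\|P_Nu\|_{L^\infty L^2}\lesssim\|P_NF\|_{L^\infty L^1}.
\end{equation}
Put $b(N)=\|P_{>N}u\|_{L^\infty L^2}$, and note that $b(N)\lesssim N^{-2}$. Given $\eta>0$, \eqref{Low} provides $N_0$ such that $\|P_{\le N}u\|_{L^\infty L^4}^2\le\eta$ for all $N\le N_0$. For such $N$ let $v=P_{\le N/16}u$. The Fourier support of $F(v)$ lies in $\{|\xi|\le3N/8\}$, so $P_NF(v)=0$. Moreover,
$$|F(u)-F(v)|\lesssim|u-v|\big(|v|^2+|P_{\le N_0}u|^2+|P_{>N_0}u|^2\big).$$
Hence, at every time,
\begin{align*}
\|P_NF(u)\|_1&\lesssim\eta\|u-v\|_2+\|u-v\|_4\|P_{>N_0}u\|_4\|P_{>N_0}u\|_2\\
&\lesssim\eta\,b(N/16)+N_0^{-2}.
\end{align*}
With $b_j=b(2^{-j}N_0)$, it follows from \eqref{L1L2} that
$$b_{j+1}\le b_j+C\eta\,b_{j+4}+C_\eta\qquad(j\ge0),$$
where $C$ does not depend on $\eta$. The numbers $\beta_j=\sup_{l\ge0}4^{-l}b_{j+l}$ are finite, because $b(N)\lesssim N^{-2}$. They satisfy the same inequality, and also $\beta_{j+4}\le4^4\beta_j$. Therefore
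$$\beta_{j+1}\le(1+4^4C\eta)\beta_j+C_\eta.$$
Choose $\eta$ so that $1+4^4C\eta=2^{1/4}$. Then $b_j\le\beta_j\lesssim2^{j/4}$, so $b(N)\lesssim\min(N^{-1/4},N^{-2})$. Thus $u$ is bounded in $\dot H^{1/2}$. By Sobolev's inequality it is bounded in $L^p$ for $16/7\le p\le4$.

\medskip\noindent\emph{Step 2: $u$ is bounded in $L^2$.} Proposition \ref{Mor} now applies. By H\"older's inequality,
$$m_y(t):=\int_{\R^8}\frac{|u(t,x)|^3}{|x-y|^{1/3}}\,dx\le\Big(\int_{\R^8}\frac{|u(t,x)|^4}{|x-y|}\,dx\Big)^{1/3}\|u(t)\|_{5/2}^{5/3},$$
so $\sup_y\|m_y\|_{L^3(\R)}\lesssim1$. By \eqref{Kernel}, the kernel of $P_N^2e^{i(s-t)\Delta^2}$ is bounded by
$$CN^8\big(1+N^4|t-s|\big)^{-11/3}\big(N|x-y|\big)^{-1/3}.$$
We insert this in \eqref{DD} and use H\"older's inequality in $t$:
\begin{align*}
\|P_Nu(t_0)\|_2^2&\lesssim N^{23/3}\int_{-\infty}^{t_0}\int_{\R^8}|u(s,y)|^3\int_{t_0}^\infty\frac{m_y(t)\,dt}{(1+N^4(t-s))^{11/3}}\,dy\,ds\\
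&\lesssim N^{23/3}\int_{-\infty}^{t_0}\|u(s)\|_3^3\,\frac{N^{-8/3}}{(1+N^4(t_0-s))^3}\,ds\ \lesssim\ N.
\end{align*}
The bound is uniform in $t_0$. Hence
\begin{equation}\label{Env}
\|P_Nu\|_{L^\infty L^2}\lesssim\min(N^{1/2},N^{-2}),
\end{equation}
which is summable over dyadic $N$.

\medskip\noindent\emph{Step 3: $u$ is soliton-like.} The mass of $u$ is finite, conserved and positive. Suppose that $\cN(u(t_k))\to\infty$ for some times $t_k$. Then $\|P_Nu(t_k)\|_2\to0$ for each $N$, by \eqref{Low}. By \eqref{Env} and dominated convergence, $\|u(t_k)\|_2\to0$, which is impossible. So $\cN(u(t))$ is bounded above and below, and $u$ is soliton-like.
\end{proof}

\section{Analyticity of the flow map and scattering}\label{S-Scat}

Theorem \ref{Bound} is now proved. We return to $H=H^2$ in all dimensions.

\begin{proof}[Proof of Theorem \ref{Main}(a),(b)]
Let $5\le n\le8$. By Theorem \ref{Bound} and Proposition \ref{Loc}(ii), every maximal solution is global and lies in $S(\R)$. So for $\phi\in H^2$ and $\tau\in[-\infty,+\infty]$, the solution with datum $\phi$ at $\tau$ is $u=\Psi_\tau^{-1}(e^{it\Delta^2}\phi)\in S(\R)$. It depends analytically on $\phi$ by Lemma \ref{Inv}. Its datum at $\sigma\in[-\infty,+\infty]$ is
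$$\mathcal W_{\sigma,\tau}(\phi)=\phi+i\int_\tau^\sigma e^{-is\Delta^2}F(u(s))\,ds.$$
By \eqref{Tri}, $\mathcal W_{\sigma,\tau}$ is an analytic map of $H^2$. By uniqueness, its inverse is $\mathcal W_{\tau,\sigma}$. The flow map is $e^{it\Delta^2}\mathcal W_{t,0}$, the wave operators are $\mathcal W_{0,\pm\infty}$, and the scattering operator is $\mathcal W_{+\infty,-\infty}$. This proves (a) and (b) in these dimensions.

For $n\le4$, put $S(I)=L^6(I,H^2)$ with $|I|\le1$. Then \eqref{Tri} still holds. For $n\le3$ this is because $H^2$ is an algebra. For $n=4$ it follows from \eqref{Str0} and
$$\|f_1f_2f_3\|_2+\|\nabla(f_1f_2f_3)\|_{4/3}\lesssim\|f_1\|_{H^2}\|f_2\|_{H^2}\|f_3\|_{H^2}.$$
We have $\|e^{it\Delta^2}\phi\|_{S(I)}=|I|^{1/6}\|\phi\|_{H^2}$. So Lemma \ref{Inv} gives a local solution, analytic in $\phi$, on an interval whose length depends only on $\|\phi\|_{H^2}$. Mass and energy are conserved by the computation in Proposition \ref{Loc}(iv); when $n\le3$ one uses there that $F(v)-P_{\le N}F(u)\to0$ in $L^1H^2$. They bound the $H^2$-norm, and iteration proves (a).
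\end{proof}

\section{Ill-posedness results}\label{S-Ill}

A solution that disperses turns its potential energy into kinetic energy. If the potential energy dominates at first, the $\dot H^2$-norm grows by a large factor, and for $n\ge9$ the scaling \eqref{Scaling} turns this growth into norm inflation. To find such solutions, we let five-dimensional solutions vary slowly in the remaining variables. Slowly varying data were used to build large global solutions of the Navier--Stokes equations by Chemin and Gallagher \cite{CheGal}. The linear estimate \eqref{Lin} below follows an idea of Tzvetkov and Visciglia \cite{TzvVis}, and the final rescaling is as in \cite{CCT,Pau2}.

Let $n\ge9$, write points of $\R^n$ as $(x,y)\in\R^5\times\R^{n-5}$, and fix an integer $k\ge n$. Let $f(x,y)=\phi(x)\chi(y)$, with $\phi\in\mathcal S(\R^5)$ and $\chi\in C_c^\infty(\R^{n-5},[0,1])$. For $0\le\nu\le1$ consider
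\begin{equation}\label{Slow}
i\partial_tw+L_\nu w+F(w)=0,\qquad w(0)=f,\qquad L_\nu=(\Delta_x+\nu^2\Delta_y)^2.
\end{equation}
Since $H^k$ is an algebra, there is a maximal solution $w_\nu\in C([0,T_\nu),H^k)$. The product estimate $\|F(w)\|_{H^k}\lesssim\|w\|_\infty^2\|w\|_{H^k}$ and Gronwall's lemma give
\begin{equation}\label{Gron}
\|w_\nu(t)\|_{H^k}\le\|w_\nu(T)\|_{H^k}\exp\big(C\|w_\nu\|_{L^2([T,t],L^\infty)}^2\big)\qquad(T\le t<T_\nu).
\end{equation}
In particular, $T_\nu=+\infty$ if $w_\nu\in L^2([0,T_\nu),L^\infty)$.

\begin{lemma}\label{SlowLem}
For $\nu=0$ and for all small $\nu>0$, we have $T_\nu=+\infty$ and $w_\nu\in L^2([0,\infty),L^\infty)$. For every $T$, $w_\nu\to w_0$ in $C([0,T],H^k)$ as $\nu\to0$.
\end{lemma}

\begin{proof}
We first show that, for $g\in H^k$,
\begin{equation}\label{Lin}
\sup_\nu\|e^{itL_\nu}g\|_{L^2(\R,L^\infty)}\lesssim\|g\|_{H^k},\qquad\lim_{T\to\infty}\sup_\nu\|e^{itL_\nu}g\|_{L^2([T,\infty),L^\infty)}=0.
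\end{equation}
After a Fourier transform in $y$, the propagator is $e^{it(\Delta_x-\mu)^2}$ with $\mu=\nu^2|\eta|^2\ge0$. On a fixed annulus, the convex combinations of $|\xi|^4$ and $|\xi|^2$ have uniformly positive Hessians. So, as in \eqref{Kernel}, the part of the kernel on $\R^5$ at frequency $N$ is $O(N^5(1+N^4|t|)^{-5/2})$, uniformly in $\mu$. Summing in $N$ gives the bound $C|t|^{-5/4}$ of \cite{BKS}. The Keel--Tao theorem with $\sigma=5/4$ then gives an estimate in $L^2L^{10}$. Since $W^{1,10}(\R^5)\subset L^\infty$,
$$\|e^{itL_\nu}g\|_{L^2L^\infty}\lesssim\int_{\R^{n-5}}\|\mathcal F_yg(\cdot,\eta)\|_{H^1(\R^5)}\,d\eta\lesssim\|g\|_{H^k}.$$
For $g\in\mathcal S$ the kernel bound also gives $\|e^{itL_\nu}g\|_\infty\lesssim_g|t|^{-5/4}$. The second part of \eqref{Lin} follows by density.

Next take $\nu=0$. Let $u^\theta$ be the global solution of \eqref{Eq} on $\R^5$ with $u^\theta(0)=\theta\phi$. By uniqueness, $w_0(t,x,y)=u^{\chi(y)}(t,x)$ for $t<T_0$. By Section \ref{S-Scat}, the map $\theta\mapsto F(u^\theta)$ is analytic with values in $Y(\R)$. By \eqref{Str0} with $q=2$, the map $\theta\mapsto u^\theta$ is then analytic with values in $L^2W^{2,10}\subset L^2L^\infty$. Since $u^0=0$,
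$$\|w_0\|_{L^2([0,T_0),L^\infty)}\le\int_0^1\|\partial_\theta u^\theta\|_{L^2L^\infty}\,d\theta<\infty.$$
By \eqref{Gron}, $T_0=+\infty$ and $F(w_0)\in L^1H^k$. Hence $e^{-itL_0}w_0(t)$ has a limit $g$ in $H^k$ as $t\to+\infty$.

As $\nu\to0$, the unitary operators $e^{itL_\nu}$ converge to $e^{itL_0}$, uniformly on compact subsets of $H^k$ and for bounded $t$. Also $F$ is Lipschitz on bounded subsets of $H^k$. So Duhamel's formula and Gronwall's lemma show that, for every $T$, we have $T_\nu>T$ for small $\nu$, and $w_\nu\to w_0$ in $C([0,T],H^k)$.

Let $\delta\in(0,1)$. Choose first $T$ large and then $\nu$ small, so that
$$\|e^{itL_\nu}g\|_{L^2([T,\infty),L^\infty)}\le\delta,\qquad\|e^{-iTL_\nu}w_\nu(T)-g\|_{H^k}\le\delta.$$
Put $z(t)=\|w_\nu\|_{L^2([T,t],L^\infty)}$. Duhamel's formula from time $T$, \eqref{Lin} and \eqref{Gron} give
$$z\le C\delta+C(1+\|g\|_{H^k})\,z^2e^{Cz^2}.$$
If $\delta$ is small in terms of $\|g\|_{H^k}$, a continuity argument gives $z\le2C\delta$ on $[T,T_\nu)$. So $T_\nu=+\infty$.
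\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(c)]
Take $f\ne0$ as above, and multiply $\phi$ by a large constant so that
$$\|f\|_4^4>8\varepsilon^{-4}\|f\|_{H^2}^2.$$
The function $\|w_0(t)\|_4^4\le\|w_0(t)\|_\infty^2\|f\|_2^2$ is integrable on $[0,\infty)$. By Lemma \ref{SlowLem}, there is therefore a fixed $t_1>0$ such that $\|w_\nu(t_1)\|_4^4\le\frac12\|f\|_4^4$ for all small $\nu$. For such $\nu>0$, the function
$$u(t,x,y)=\lambda^2w_\nu(\lambda^4t,\lambda x,\lambda\nu y)$$
solves \eqref{Eq} on $[0,\infty)$, is continuous in $H^k$, and has $u(0)\in\mathcal S$. Define $\lambda$ by
$$\lambda^{8-n}\nu^{5-n}=\kappa,\qquad\text{where }\kappa=\tfrac12\varepsilon^2\|f\|_{H^2}^{-2}.$$
Since $n>8$, we have $\lambda\to\infty$ as $\nu\to0$. Take $\nu$ so small that $\lambda\ge1$ and $t_\varepsilon:=\lambda^{-4}t_1<\varepsilon$. A change of variables gives
$$\|u(0)\|_{H^2}^2\le\kappa\|f\|_{H^2}^2<\varepsilon^2,\qquad\|u(\lambda^{-4}t)\|_4^4=\kappa\|w_\nu(t)\|_4^4.$$
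By conservation of energy,
$$\|\Delta u(t_\varepsilon)\|_2^2\ge\frac12\big(\|u(0)\|_4^4-\|u(t_\varepsilon)\|_4^4\big)\ge\frac\kappa4\|f\|_4^4>\varepsilon^{-2}.$$
This completes the proof of Theorem \ref{Main}.
\end{proof}

\end{document}
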